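# The MIMO Iterative Waterfilling Algorithm under Aggregate Interference: Optimal Uniqueness and Convergence Conditions

Claude

*Autonomous unpublished manuscript*

*Abstract*—Consider the rate maximization game on the MIMO Gaussian interference channel, with arbitrary channel matrices. Scutari, Palomar and Barbarossa proved that the Nash equilibrium is unique, and that asynchronous iterative waterfilling converges, if a matrix of worst-case pairwise gains has spectral radius $\sigma<1$. This test treats the interferers as if they all arrived from the same direction.

We introduce the *aggregate* interference received, $\gamma$, and generated, $\delta$. Both are at most $\sigma$. We prove the same conclusions under each of three conditions: $\gamma\sigma<1$; $\sigma\le\gamma\exp(\pi/(\mathrm e\gamma)-7)$; and $\gamma L_n<1$. Here $n$ bounds the ranks of the direct channels and $L_n=\pi^{-1}\ln n+O(1)$. The threshold $1/L_n$ is exact, and the exponential bound is optimal up to an absolute constant factor.

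We also determine, up to its boundary, the whole region of parameters $(\gamma,\delta,n)$ that guarantee uniqueness. Sequential and simultaneous waterfilling converge throughout this region, whereas totally asynchronous waterfilling may oscillate inside it.

## I. INTRODUCTION

When uncoordinated MIMO links share a medium, each can maximize its own rate by waterfilling against the interference it measures. The fixed points of this procedure are the Nash equilibria (NE) of a game. The basic questions are whether the NE is unique and whether the iterative waterfilling algorithm (IWFA) finds it.

For SISO frequency-selective channels these questions go back to Yu, Ginis and Cioffi [2]; see also [3], [4]. Square nonsingular MIMO channels were treated in [5]. Scutari, Palomar and Barbarossa [1, Ths. 9 and 12] then covered arbitrary channel matrices, under a condition $\rho(\widetilde S)<1$. Later work allowed more general constraints [6], or studied a different game with fixed precoders [7].

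The conditions of [1], [5] and [6] reduce every cross channel to one number before the interferers are combined. Thus $n$ interferers in $n$ orthogonal directions count as much as $n$ interferers in a single direction. In the SISO case, the tone-by-tone condition of Luo and Pang [3] avoids this loss, but general MIMO channels have no common eigenbasis to play the role of the tones.

In this paper the interferers are added as matrices, and we find how much interference can then be tolerated. There are three results.

1. The conclusions of [1] hold under a weaker condition, again for arbitrary channel matrices (Theorem 7 and Corollary 8). In the networks of Section VI, the admissible interference gain grows from $1/n$ to about $\pi/\ln n$.
2. The region of aggregate interference levels that guarantee uniqueness is found exactly, up to its boundary, for every $n$ (Theorem 5).
3. With no limit on the number of antennas, the admissible value of the spectral radius $\sigma$ is of order $\gamma\,\mathrm e^{\pi/(\mathrm e\gamma)}$ for $\gamma\le1$, and no larger (Corollary 8 and Theorem 9).

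We take from [1] the description of waterfilling as a projection and the derivative of the effective noise. Instead of the Frobenius norm alone, we use all Schatten norms. The counterexamples show that nothing else is needed: if every Schatten norm fails, then some network has two equilibria.

Section II fixes the model, and Section III studies the waterfilling mapping. Uniqueness and convergence are treated in Sections IV and V. Section VI gives an example, and Section VII lists what remains open.

We write $\|X\|_p$ for the Schatten $p$-norm, that is, the $\ell_p$ norm of the singular values, and $\|X\|=\|X\|_\infty$. For Hermitian $X$, the positive part is $X^+$ and the absolute value is $|X|$. The symbols $\rho$, $\sharp$, $\circ$, $\mathcal R$ and $\mathcal N$ denote spectral radius, pseudoinverse, entrywise product, range and null space. We use the convention $0^0=1$.

## II. THE RATE MAXIMIZATION GAME

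Let $\Omega$ be a finite set of links, and let $H_{rq}$ be the channel from transmitter $r$ to receiver $q$, with $H_{qq}\ne0$. Link $q$ has noise covariance $R_q^0\succ0$ and power $P_q>0$. It chooses $Q_q\succeq0$ with $\operatorname{Tr}Q_q=P_q$ so as to maximize

$$\log\det\big(I+H_{qq}^HR_q(Q)^{-1}H_{qq}Q_q\big),\qquad R_q(Q)=R_q^0+\sum_{r\ne q}H_{rq}Q_rH_{rq}^H .$$

A best response puts no power in $\mathcal N(H_{qq})$. Let the columns of $V_q$ be an orthonormal basis of $\mathcal N(H_{qq})^\perp$. As in [1, App. C], we replace every $H_{rq}$ by $H_{rq}V_r$ and restrict the strategies accordingly. The equilibria are unchanged, and the algorithms below run in this reduced game after finitely many steps. Hence all direct channels may be assumed to have full column rank. Throughout, $n\ge2$ is an upper bound on their ranks.

For Hermitian $Z$ and $P>0$, put $[Z]_P=(Z-\mu I)^+$, where $\mu$ makes the trace equal to $P$. This is the Frobenius projection onto $\{X\succeq0:\operatorname{Tr}X=P\}$, and adding a multiple of $I$ to $Z$ does not change it. The best response is [1, Lemma 1]

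$$\mathrm{WF}_q(Q)=[-N_q(Q)]_{P_q},\qquad N_q(Q)=\big(H_{qq}^HR_q(Q)^{-1}H_{qq}\big)^{-1}. \tag{1}$$

*Remark 1 - Related works:* In terms of the unreduced channels, let $[\widetilde S]_{qq}=0$. For $r\ne q$, let $[\widetilde S]_{qr}$ be the maximum over $Q$ of $\|H_{qq}^\sharp\Pi H_{rq}\|^2$, where $\Pi$ projects onto $\mathcal R(H_{qq})$ along $\mathcal N(H_{qq}^HR_q(Q)^{-1})$; see [1, (64)–(66), (74)]. If $H_{qq}$ has full row rank, then $\Pi=I$. The condition of [1] for uniqueness and asynchronous convergence is

$$\rho(\widetilde S)<1. \tag{C1}$$

## III. PROPERTIES OF THE MIMO WATERFILLING MAPPING

### A. The projector in Schatten norms

For $1\le p\le\infty$, let $\Lambda_p(n)$ be the least constant such that

$$\|[Z]_P-[Z']_P\|_p\le\Lambda_p(n)\,\|Z-Z'\|_p \tag{2}$$

for all Hermitian $Z,Z'$ of order $n$. By scaling, it does not depend on $P$. Padding $Z$ and $Z'$ with a very negative eigenvalue shows that (2) also holds in smaller orders. We write $L_n=\Lambda_\infty(n)$.

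*Lemma 1:* The following hold.

a) $\Lambda_p(n)\ge1$, with equality if $p=2$ or $n=2$. Moreover, $\Lambda_1(n)=L_n$.

b) $\max\{2-\frac2n,\ \frac1\pi\ln n\}\le L_n\le\frac52+\frac1\pi\ln n$.

c) $\Lambda_p(n)\le2+p/\pi$ for every even integer $p\ge2$.

d) Let $2\le p<\infty$ and $c<\frac12\cot\frac\pi{2p}$, or let $p=\infty$ and $c$ be arbitrary. Then $\|Z^+-Z'^+\|_p>c\|Z-Z'\|_p$ for some Hermitian $Z,Z'$ of some order.

*Proof:* See Appendix A. ∎

### B. Contraction properties of the multiuser mapping

*1) Intermediate definitions and results:* Put $W_q=N_qH_{qq}^HR_q^{-1}$ and $G_{rq}(Q)=W_q(Q)H_{rq}$. Differentiating (1) gives, as in [1, Lemma 17],

$$dN_q=\sum_{r\ne q}G_{rq}\,dQ_r\,G_{rq}^H. \tag{3}$$

The pairwise gains are $S_{qr}=\max_Q\|G_{rq}(Q)\|^2$ for $r\ne q$, with $S_{qq}=0$. We set $\sigma=\rho(S)$. For positive weight vectors $w$ and $v$, define

$$\gamma(w)=\max_q\max_Q\frac1{w_q}\Big\|\sum_{r\ne q}w_rG_{rq}(Q)G_{rq}(Q)^H\Big\|,$$

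$$\delta(v)=\max_r\max_{(Q^q)}\frac1{v_r}\Big\|\sum_{q\ne r}v_qG_{rq}(Q^q)^HG_{rq}(Q^q)\Big\| .$$

In the second line each receiver $q$ has its own strategy profile $Q^q$. The *aggregate interference received* and *generated* are

$$\gamma=\inf_w\gamma(w),\qquad\delta=\inf_v\delta(v).$$

If the original direct channels have full row rank, then $G_{rq}=H_{qq}^{-1}H_{rq}$ in the reduced game. Powers and noise then play no role, and $\gamma(w)\le g$ is the system of linear matrix inequalities

$$\sum_{r\ne q}w_rH_{rq}H_{rq}^H\preceq g\,w_qH_{qq}H_{qq}^H,\qquad q\in\Omega .$$

So $\gamma$ is the largest weighted ratio of total interference to signal in any receive direction.

*Lemma 2:* For arbitrary channel matrices,

$$\max\{\gamma,\delta\}\le\sigma\le\min\{\rho(\widetilde S),\ (|\Omega|-1)\gamma\}. \tag{4}$$

Moreover, with $\mathrm{innr}_q=\|R_q^0+\sum_{r\ne q}P_rH_{rq}H_{rq}^H\|/\lambda_{\min}(R_q^0)$,

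$$\gamma(w)\le\max_q\frac{\mathrm{innr}_q\,\|H_{qq}^\sharp\|^2}{w_q}\Big\|\sum_{r\ne q}w_rH_{rq}H_{rq}^H\Big\|. \tag{5}$$

*Proof:* The triangle inequality gives $\gamma(w)\le\max_q(Sw)_q/w_q$ and $\delta(v)\le\max_r(S^\top v)_r/v_r$. Both right-hand sides have infimum $\sigma$. Next, $w_rS_{qr}\le\gamma(w)w_q$, so $\sigma\le(|\Omega|-1)\gamma$.

In unreduced terms $G_{rq}=V_q^HH_{qq}^\sharp\Pi H_{rq}V_r$, with $\Pi$ as in Remark 1. Hence $S\le\widetilde S$ entrywise, which completes (4).

Finally, $\lambda_{\min}(R_q)W_qW_q^H\preceq W_qR_qW_q^H=N_q\preceq\|R_q\|(H_{qq}^HH_{qq})^{-1}$. Thus $\|W_q\|^2\le\mathrm{innr}_q\|H_{qq}^\sharp\|^2$, which gives (5). ∎

The next inequality is a form of the Schur test.

*Lemma 3:* Let $X_r$ be Hermitian, $w_r>0$ and $1\le p<\infty$. Then

$$\Big\|\sum_rG_rX_rG_r^H\Big\|_p^p\le\Big\|\sum_rw_rG_rG_r^H\Big\|^{p-1}\sum_rw_r^{1-p}\operatorname{Tr}\big(G_r^HG_r|X_r|^p\big).$$

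*Proof:* Let $(y_i,\eta_i)$ and $(x_{rj},\xi_{rj})$ be orthonormal eigensystems of $\sum_rG_rX_rG_r^H$ and of $X_r$. With $t_{irj}=|\eta_i^HG_r\xi_{rj}|^2$, we have $y_i=\sum_{r,j}t_{irj}x_{rj}$. By Hölder's inequality,

$$|y_i|^p\le\Big(\sum_{r,j}t_{irj}w_r\Big)^{p-1}\sum_{r,j}t_{irj}w_r^{1-p}|x_{rj}|^p .$$

The sum in parentheses equals $\eta_i^H(\sum_rw_rG_rG_r^H)\eta_i$. Bound it by the norm and sum over $i$. ∎

*2) The contraction theorem:* Given two profiles $Q$ and $Q'$, let $E_{rq}$ be the average of $G_{rq}^HG_{rq}$ over the segment joining them. By the definitions,

$$0\preceq E_{rq}\preceq S_{qr}I,\qquad\sum_{q\ne r}v_qE_{rq}\preceq\delta(v)\,v_rI. \tag{6}$$

The second inequality remains valid if each $q$ uses a different segment.

*Theorem 4 (Contraction property):* Let $1\le p<\infty$, $\theta=\Lambda_p(n)^p\gamma(w)^{p-1}$ and $M_r=w_r^{1-p}|Q_r-Q_r'|^p$. Then, for arbitrary channel matrices,

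$$w_q^{1-p}\|\mathrm{WF}_q(Q)-\mathrm{WF}_q(Q')\|_p^p\le\theta\sum_{r\ne q}\operatorname{Tr}(E_{rq}M_r). \tag{7}$$

In the spectral norm,

$$\frac{\|\mathrm{WF}_q(Q)-\mathrm{WF}_q(Q')\|}{w_q}\le L_n\gamma(w)\max_{r\ne q}\frac{\|Q_r-Q_r'\|}{w_r}. \tag{8}$$

*Proof:* By (3), $N_q(Q)-N_q(Q')$ is the average over the segment of $Y=\sum_{r\ne q}G_{rq}(Q_r-Q'_r)G_{rq}^H$. Then (7) follows from (2), the convexity of $\|\cdot\|_p^p$, and Lemma 3.

If $m$ is the maximum in (8), then $\pm Y\preceq m\sum_{r\ne q}w_rG_{rq}G_{rq}^H\preceq m\gamma(w)w_qI$. Together with (2), this gives (8). ∎

## IV. EXISTENCE AND UNIQUENESS OF THE NE

*Theorem 5 (The uniqueness region):*

a) An NE always exists. For arbitrary channel matrices, it is unique if

$$\Lambda_p(n)\,\gamma^{1-1/p}\,\delta^{1/p}<1\quad\text{for some }p\in[1,\infty]. \tag{A}$$

b) Conversely, let $g,d>0$ satisfy $\Lambda_p(n)\,g^{1-1/p}d^{1/p}>1$ for every $p\in[1,\infty]$. Then some game with white noise and nonsingular $n\times n$ direct channels has $\gamma\le g$, $\delta\le d$, and at least two equilibria.

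*Proof:* Existence follows from Brouwer's theorem. Let $Q$ and $Q'$ be equilibria. If $p=\infty$, then (8) gives $Q=Q'$ for a suitable $w$.

If $p<\infty$, choose $w$ and $v$ with $\theta\delta(v)<1$. Multiply (7) by $v_q$, sum over $q$, and use (6). This gives

$$\sum_qv_q\operatorname{Tr}M_q\le\theta\delta(v)\sum_rv_r\operatorname{Tr}M_r,$$

so every $M_r$ vanishes. Part b) is proved in Appendix C. ∎

*Corollary 6:* The NE is unique if $\gamma\delta<1$, or $\gamma L_n<1$, or $\delta L_n<1$. If $gL_n>1$, then neither $\gamma\le g$ nor $\delta\le g$ guarantees uniqueness. If $g>1$, then $\max\{\gamma,\delta\}\le g$ does not guarantee it.

*Proof:* For the first claim, take $p=2,\infty,1$ in (A). Comparison of Schatten norms gives $\Lambda_p(n)\ge n^{-1/p}L_n$ and $\Lambda_p(n)\ge n^{1/p-1}L_n$. Hence Theorem 5b applies to the parameters $(g,ng)$ and $(ng,g)$ when $gL_n>1$. Since $\Lambda_p(n)\ge1$, it applies to $(g,g)$ when $g>1$. ∎

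*Remark 2 - On the uniqueness conditions:* One might expect uniqueness whenever the total interference is weaker than the signal in every receive direction, that is, whenever $\gamma<1$. This is true for $n=2$ and false for every $n\ge3$. The correct threshold is $1/L_n\sim\pi/\ln n$. It returns to one when the interference generated is controlled as well.

## V. ASYNCHRONOUS DISTRIBUTED ALGORITHMS

### A. Convergence of the IWFA

We use the totally asynchronous model of [8], as does [1]. User $q$ updates at an infinite set of times $\mathcal T_q$, according to

$$Q_q(t+1)=\mathrm{WF}_q\big((Q_r(\tau_r^q(t)))_{r\ne q}\big),\qquad t\in\mathcal T_q,$$

and keeps its strategy at all other times. The delays satisfy $0\le\tau_r^q(t)\le t$ and $\tau_r^q(t)\to\infty$.

Two special cases have no delays. In the *simultaneous* IWFA all users update at every step. In the *sequential* IWFA they update one at a time, in a fixed cyclic order.

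*Theorem 7:* Let the channel matrices and the feasible initial point be arbitrary.

a) Under (A), the simultaneous and sequential IWFAs converge to the unique NE.

b) The NE is unique, and the totally asynchronous IWFA converges to it for every schedule, if

$$\Lambda_p(n)\,\gamma^{1-1/p}\,\sigma^{1/p}<1\quad\text{for some }p\in[1,\infty]. \tag{B}$$

*Proof:* Since $\delta\le\sigma$, (B) implies (A). Let $Q^\star$ be the NE.

b) Suppose $p<\infty$. Choose $w$ with $\theta\sigma<1$, and then $z>0$ and $\beta<1$ with $\theta Sz\le\beta z$. Put $u_q(t)=w_q^{1-p}\|Q_q(t)-Q_q^\star\|_p^p/z_q$. By (6) and (7),

$$u_q(t+1)\le\beta\max_{r\ne q}u_r(\tau_r^q(t)),\qquad t\in\mathcal T_q .$$

If $p=\infty$, then (8) gives the same inequality with $u_q=\|Q_q-Q_q^\star\|/w_q$ and $\beta=L_n\gamma(w)<1$. The number $\ell=\limsup_t\max_qu_q(t)$ is finite, and the assumptions on the schedule give $\ell\le\beta\ell$. Hence $\ell=0$.

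a) The case $p=\infty$ is contained in b). Otherwise choose $w$ and $v$ with $\kappa=\theta\delta(v)<1$. Let $Q^{(k)}$ be the profile after $k$ rounds of updates, and put

$$M_r^{(k)}=w_r^{1-p}|Q_r^{(k)}-Q_r^\star|^p,\qquad U_k=\sum_rv_r\operatorname{Tr}M_r^{(k)}.$$

Apply (7) to each update in rounds $1,\dots,m$, multiply by $v_q$, and add. In both algorithms, a given $Q_r^{(k)}$ is read at most once by each receiver. Hence (6) gives $\sum_{k=1}^mU_k\le\kappa\sum_{k=0}^mU_k$. It follows that $\sum_kU_k\le U_0/(1-\kappa)$, so $U_k\to0$. ∎

*Corollary 8:* Each of the following implies (B):

$$\gamma\sigma<1; \tag{B1}$$

$$\gamma L_n<1,\quad\text{for instance}\quad\gamma\Big(\frac52+\frac{\ln n}\pi\Big)<1; \tag{B2}$$

$$\gamma\le g\ \text{ and }\ \sigma\le g\exp\Big(\frac\pi{\mathrm eg}-7\Big)\quad\text{for some }g\in(0,1]. \tag{B3}$$

Condition (C1) implies (B1). Condition (B3) holds whenever $\gamma\,(7+\ln(|\Omega|-1))\le\pi/\mathrm e$.

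*Proof:* For (B1) and (B2), take $p=2$ and $p=\infty$. For (B3), put $p_0=\pi/(\mathrm eg)$. If $p_0<7$, then $\sigma<1$ and (B1) holds. Otherwise let $p$ be an even integer with $|p-p_0|\le1$. By Lemma 1c and the inequality $\ln x\le x-1$,

$$(\Lambda_p(n)g)^p\le\Big(1+\frac{2\pi}p\Big)^p\Big(\frac p{\mathrm ep_0}\Big)^p\le\exp\Big(2\pi+\frac{(p-p_0)^2}{p_0}-p_0\Big)<\mathrm e^{7-p_0}.$$

Thus $\Lambda_p(n)^pg^{p-1}\sigma<1$. The last two assertions follow from (4). ∎

### B. Optimality of the convergence conditions

By Corollary 6, the threshold $1/L_n$ in (B2) is exact. The next theorem shows that (B3) is optimal up to a constant factor in $\sigma$. In particular, the constant $\pi/\mathrm e$ in the exponent cannot be improved.

*Theorem 9:* For every $g\in(0,1]$ there is a game with white noise and square nonsingular direct channels that has at least two equilibria and satisfies

$$\gamma\le g,\qquad|\Omega|-1\le3\,\mathrm e^{\pi/(\mathrm eg)},\qquad\sigma\le3g\,\mathrm e^{\pi/(\mathrm eg)} .$$

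*Proof:* See Appendix D. ∎

*Negative result:* Condition (A) does not imply totally asynchronous convergence, even with bounded delays. The following example uses the sign-selection idea of Chazan and Miranker [9].

Let $n\ge3$, $\Omega=\mathbb Z_{n+1}$ and $g=n/(2n-2)<1$. Take $H_{qq}=R_q^0=I$ and $P_q=n$. For $a=1,\dots,n$, take $H_{q+a,q}=\sqrt g\,\mathbf e_a\mathbf e_a^\top$, where $\mathbf e_a$ is a coordinate vector. Then $\gamma,\delta\le g$, so (A) holds with $p=2$.

Let all users act identically, with covariance $I+\operatorname{Diag}(u)$. An update reads, for each $a$, a past value $z_a$ of $u_a$. The new $u$ is the projection of $-gz$ onto $\{u\ge-1,\ \sum_au_a=0\}$. The new $u_a$ is therefore nonincreasing in $z_a$ and nondecreasing in every other $z_b$.

Let $0<\epsilon\le1$. If $z_a=\mp\epsilon$ and $z_b=\pm\epsilon$ for all $b\ne a$, then the new $u_a$ equals $\pm2g\epsilon(n-1)/n=\pm\epsilon$. Suppose that, in some block of iterates, every coordinate takes both a value at least $\epsilon$ and a value at most $-\epsilon$. By monotonicity, $2n$ updates that read from this block produce a new block with the same property.

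To start, take a feasible $u$ with $0<|u_a|\le1$ for all $a$. One simultaneous update gives $-gu$, and these two iterates form such a block for small $\epsilon$. Hence the algorithm does not converge.

## VI. A NUMERICAL EXAMPLE

Take $n+1$ links with $H_{qq}=I_n$ and rank-one cross channels $H_{rq}=\sqrt g\,\eta_{rq}\xi_{rq}^H$, as in line-of-sight propagation. Suppose that the $n$ arrival directions $\eta_{rq}$ at each receiver are orthonormal, and likewise the $n$ departure directions $\xi_{rq}$ at each transmitter. Then $\rho(\widetilde S)=\sigma=ng$, while $\gamma,\delta\le g$. The table lists the bounds on $g$ given by each condition, rounded down.

| $n$ | (C1) of [1] | (B1) or (B2): totally asynchronous | (A): uniqueness, sequential, simultaneous |
|---|---|---|---|
| 4 | 0.2500 | 0.500 | 1 |
| 16 | 0.0625 | 0.295 | 1 |
| 64 | 0.0156 | 0.261 | 1 |
| 256 | 0.0039 | 0.234 | 1 |

## VII. CONCLUSIONS

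The pairwise condition of [1] can be replaced, for arbitrary channel matrices, by conditions on the aggregate interference. Up to boundary cases, these are the best possible in terms of $(\gamma,\delta,n)$ for uniqueness, and in terms of $(\gamma,n)$ for asynchronous convergence.

Optimality here refers to all games with given parameters. An individual game may violate (A) and still have a unique NE. For two users $\gamma=\delta=\sigma$, and our conditions reduce to $\sigma<1$. For tall channels the parameters still depend on powers and noise, as in [1]. We have not found $\Lambda_p(n)$ in closed form, nor closed the constant-factor gap between (B3) and Theorem 9.

## APPENDIX A: PROOF OF LEMMA 1

The reduction of such Lipschitz estimates to triangular truncation is classical; see Davies [10]. The skew-circulant computation is due to Mathias [11].

*The derivative.* Call $Z$ regular if the level $\mu$ in $[Z]_P$ is not an eigenvalue of $Z$. If $Z$ is not regular, its decreasingly ordered eigenvalues satisfy $\sum_{i\le k}(\lambda_i-\lambda_{k+1})=P$ for some $k$. This happens at finitely many points of each ray, so almost every $Z$ is regular.

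At a regular point, choose a basis in which

$$Z-\mu I=\operatorname{Diag}(a_1,\dots,a_k,-b_1,\dots,-b_{n-k}),\qquad a_i,b_j>0.$$

Partition a Hermitian direction $Y$ accordingly. The derivative of $\mu$ is $\operatorname{Tr}Y_{11}/k$. By the divided-difference formula [12, Ch. V], the derivative of the projection is

$$D(Y)=\begin{pmatrix}Y_{11}-\frac{\operatorname{Tr}Y_{11}}kI&B\circ Y_{12}\\(B\circ Y_{12})^H&0\end{pmatrix},\qquad B_{ij}=\frac{a_i}{a_i+b_j}. \tag{9}$$

The projection is Lipschitz, so $\Lambda_p(n)$ is the supremum of the $p\to p$ norms of these maps. Every choice of $k\ge1$ and $a,b>0$ occurs for some $P$.

*Part a).* Each $D$ is self-adjoint, so $\Lambda_1=\Lambda_\infty$ by duality. For $k=n$, the map $D$ fixes the traceless matrices, so $\Lambda_p\ge1$. Frobenius projections are nonexpansive, so $\Lambda_2=1$.

For $n=2$, all Schatten norms are proportional on traceless Hermitian matrices. Removing the trace of $Z-Z'$ leaves the left side of (2) unchanged and does not increase the right side. Hence $\Lambda_p(2)=\Lambda_2(2)=1$.

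*Reduction to a sign matrix.* Let $\Sigma_m$ be the $m\times m$ matrix with entries $1$ for $i\ge j$ and $-1$ for $i<j$. Let $h_p$ be the supremum of $\|\Sigma_n\circ A\|_p/\|A\|_p$ over nonzero Hermitian $A$ with zero diagonal. With $\Pi=I_k\oplus0$, formula (9) becomes

$$D(Y)=\frac{\Pi Y+Y\Pi}2-\frac{\operatorname{Tr}Y_{11}}k\Pi+\frac12\begin{pmatrix}0&C\circ Y_{12}\\(C\circ Y_{12})^H&0\end{pmatrix},\qquad C_{ij}=\frac{a_i-b_j}{a_i+b_j}.$$

The first two terms each have norm at most $\|Y\|_p$. Also $C_{ij}=\mathbb E\operatorname{sgn}(\ln a_i+\zeta-\ln b_j)$, where $\zeta$ is a standard logistic random variable.

Fix $\zeta$, and order the $n$ indices by the values $\ln a_i+\zeta$ and $\ln b_j$. Let $A$ be the off-diagonal block part of $Y$, so that $\|A\|_p\le\|Y\|_p$. If $C$ is replaced by the signs for this $\zeta$, the last block matrix has the same singular values as $\Sigma_n\circ A$. Averaging over $\zeta$ gives

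$$\Lambda_p(n)\le2+h_p/2. \tag{10}$$

*Part b).* For each $\omega$ with $\omega^m=-1$, the vector $\xi_\omega=(\omega^j)_j$ is an eigenvector of $\Sigma_m$ with eigenvalue $2/(1-\omega^{-1})$. These vectors are orthogonal, and entrywise multiplication by $\xi_\omega\xi_\omega^H$ is a unitary conjugation. Therefore $\|\Sigma_m\circ A\|_p\le s_m\|A\|_p$ and $\|\Sigma_m\|_1=ms_m$, where

$$s_m=\frac1m\sum_{l=1}^m\csc\frac{(2l-1)\pi}{2m}.$$

This is the Lebesgue constant of $m$ Chebyshev nodes. It satisfies $0.96<s_m-\frac2\pi\ln m\le1$ [13, Sec. 1.3]. The upper bound in b) now follows from (10).

For the lower bound, use (9) in order $2m$, with $k=m=\lfloor n/2\rfloor$. Take $Y_{11}=Y_{22}=0$ and $Y_{12}=T$, so that $\|D(Y)\|_p/\|Y\|_p=\|B\circ T\|_p/\|T\|_p$. Let $a_i=x^{2i+1}$ and $b_j=x^{2j}$, and let $J$ be the all-ones matrix. Then $B$ tends to $(J+\Sigma_m)/2$ as $x\to\infty$, and to $(J-\Sigma_m)/2$ as $x\to0$.

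The two limits differ by $\Sigma_m$. Taking $T=J$ and $p=1$ gives $L_n\ge s_m/2$, which exceeds $\frac1\pi\ln n$ because $m\ge n/3$. Finally, $k=n$ and $Y=\operatorname{Diag}(1,-1,\dots,-1)$ give $L_n\ge2-2/n$.

*Part c).* By (10), it suffices to show that $h_p\le\cot\frac\pi{2p}$, since $\cot\frac\pi{2p}\le2p/\pi$. Long [14] proved this sharp inequality for all $2\le p<\infty$ using a theorem of Heinävaara [15]. For completeness we derive the even case from the same theorem, by the method of Pichorides [16].

Heinävaara's theorem implies that, for Hermitian $A,A'$ and $p>0$, there is a positive measure $\nu$ on $\mathbb R^2$ with

$$\operatorname{Tr}|xA+yA'|^p=\int|xa+ya'|^p\,d\nu(a,a')\qquad\text{for all real }x,y .$$

Let $A$ have zero diagonal, and take $A'=-\mathrm i\,\Sigma_n\circ A$. For even $p$ both sides are polynomials in $(x,y)$, so the identity without absolute values extends to complex $x,y$. The matrix $A'+\mathrm iA$ is strictly triangular. Writing $|a'|=r\cos\phi$ and $|a|=r\sin\phi$, we obtain $\int r^p\cos p\phi\,d\nu=0$.

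Put $\phi_0=\pi/(2p)$ and $c=\cot\phi_0$. Define

$$u(\phi)=\beta\cos p\phi+c^p\sin^p\phi-\cos^p\phi,$$

with $\beta$ chosen so that $u'(\phi_0)=0$. Note that $u(\phi_0)=0$ as well. It suffices to prove $u\ge0$ on $[0,\pi/2]$, because integrating $r^pu$ against $\nu$ then gives $\|A'\|_p\le c\|A\|_p$.

We have $u''+p^2u=f$, where $f=p(p-1)(c^p\sin^{p-2}\phi-\cos^{p-2}\phi)$ is nondecreasing and $f(\phi_0)\ge0$. For $\phi\ge\phi_0$, variation of constants and an integration by parts give

$$p^2u(\phi)=f(\phi_0)\big(1-\cos p(\phi-\phi_0)\big)+\int_{\phi_0}^\phi f'(s)\big(1-\cos p(\phi-s)\big)\,ds\ge0 .$$

On $[0,\phi_0]$, let $\chi=u'\cos p\phi+pu\sin p\phi$. It vanishes at both endpoints. Its derivative $f\cos p\phi$ changes sign at most once, from negative to positive, so $\chi\le0$. Thus $u/\cos p\phi$, whose derivative is $\chi/\cos^2p\phi$, is nonincreasing. It tends to zero at $\phi_0$, so $u\ge0$ on this interval too.

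*Part d).* For $Y_{11}=Y_{22}=0$, formula (9) is also the derivative of $Z\mapsto Z^+$ at $\operatorname{Diag}(a,-b)$. As in part b), it therefore suffices to find $T$ with $\|\frac12(J+\Sigma_m)\circ T\|_p>c\|T\|_p$.

Take the Toeplitz matrix $T=T_m(f)$ of a real trigonometric polynomial $f$. The skew-Hermitian part of $\frac12(J+\Sigma_m)\circ T$ is $\frac{\mathrm i}2T_m(\tilde f)$, where $\tilde f$ is the conjugate function. By Szegő's theorem [17], $m^{-1/p}\|T_m(f)\|_p\to\|f\|_{L^p}$, and likewise for $\tilde f$. The supremum of $\|\tilde f\|_{L^p}/\|f\|_{L^p}$ is $\cot\frac\pi{2p}$ for $2\le p<\infty$ [16], and is infinite for $p=\infty$. ∎

## APPENDIX B: TWO LEMMAS FOR THE COUNTEREXAMPLES

Call $(X,Y)$ *admissible* if $X=[Z]_P-[Z']_P$ and $Y=Z-Z'$ for some Hermitian $Z,Z'$ and some $P>0$. Every nonzero real multiple of an admissible pair is admissible.

*Lemma 10:* Let $(X_q,Y_q)$, $q\in\Omega$, be admissible, with some $X_q\ne0$. Suppose that matrices $A_{rq}$ satisfy

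$$\sum_{r\ne q}A_{rq}X_rA_{rq}^H=-Y_q,\qquad q\in\Omega. \tag{11}$$

Then some game with white noise and square nonsingular direct channels has $G_{rq}=A_{rq}$ and at least two equilibria.

*Proof:* Let $Z_q,Z'_q,P_q$ define the pairs, and put $Q_q=[Z_q]_{P_q}$ and $Q'_q=[Z'_q]_{P_q}$. Take $H_{qq}=I$, $H_{rq}=A_{rq}$ and

$$R_q^0=cI-Z_q-\sum_{r\ne q}A_{rq}Q_rA_{rq}^H,$$

with $c$ so large that $R_q^0\succ0$. Then $N_q(Q)=cI-Z_q$, and (11) gives $N_q(Q')=cI-Z_q'$. By (1), both $Q$ and $Q'$ are equilibria. Multiplying the channels into receiver $q$ by $(R_q^0)^{-1/2}$ whitens the noise and changes neither $N_q$ nor $G_{rq}$. ∎

The second lemma merges examples that each defeat one value of $p$. It is a variant of catalytic majorization [18]. Related positivity results for polynomial combinations appear in [19].

*Lemma 11:* Let $\alpha\in\{0,1\}$ and $K>0$. Let $\mathcal A$ be a set of pairs $(x,y)$ of nonempty finite lists of positive numbers. Assume that:

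i) for each $p\in[\alpha,\infty)$, some pair has $K\sum_jx_j^p>\sum_jy_j^p$;

ii) some pair has $\max x>\max y$.

Then there is a nonempty finite family of pairs $(x^i,y^i)\in\mathcal A$, with repetitions allowed, and there are scales $t_i>0$, such that

$$\sum_{i,j}\varphi(t_iy^i_j)\le K\sum_{i,j}\varphi(t_ix^i_j) \tag{12}$$

for every $\varphi:(0,\infty)\to[0,\infty)$ with $\varphi(s)/s^\alpha$ nondecreasing.

*Proof:* For the pair in ii), the inequality

$$K\sum_j(x_j/\lambda)^p>\sum_j(\lambda y_j)^p \tag{13}$$

holds for all sufficiently large $p$, uniformly for $\lambda>1$ near one. The remaining values of $p$ form a compact interval. By i) and continuity, there are therefore $\lambda>1$ and pairs $1,\dots,k$ such that, for each $p\ge\alpha$, one of them satisfies (13). We may assume that pair 1 is the pair in ii), and that it has $\max x/\lambda>\lambda\max y$.

Round each $x^i_j$ down to a power $\lambda^{a_{ij}}$, and each $y^i_j$ up to a power $\lambda^{b_{ij}}$, with integer exponents. After rescaling the pairs by powers of $\lambda$, all exponents are nonnegative. Define

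$$F_0(z)=\lambda^\alpha-z,\qquad F_i(z)=K\sum_jz^{a_{ij}}-\sum_jz^{b_{ij}}\quad(1\le i\le k).$$

For $z=\lambda^p\ge\lambda^\alpha$, some $F_i(z)$ is positive by (13). For $0\le z<\lambda^\alpha$, $F_0(z)$ is positive. Also, $F_1$ has a positive leading coefficient.

Discard any $F_i$ that vanishes identically, and let $d_i=\deg F_i$. With $t=z/(1+z)$, the functions $f_i(t)=F_i(z)/(1+z)^{d_i}$ are polynomials in $t$, and $\max_if_i>0$ on $[0,1]$. Thus $\sum_if_i^+f_i>0$ on $[0,1]$. By the Weierstrass theorem, there are polynomials $\psi_i>0$ with $\sum_i\psi_if_i>0$ on $[0,1]$.

Pólya's theorem [20, Sec. 2.24] states the following. If a polynomial $\psi$ is positive on $[0,1]$, then for all large $m$, $(1+z)^m\psi(z/(1+z))$ is a polynomial in $z$ whose $m+1$ coefficients are all positive.

Hence, for large $m$, the polynomials $g_i(z)=(1+z)^{m-d_i}\psi_i(t)$ and $\sum_ig_iF_i$ have all coefficients positive. Perturbing the coefficients of the $g_i$ and clearing denominators, we may take them to be positive integers.

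Let $\mathcal L$ be the linear functional with $\mathcal L(z^l)=\varphi(\lambda^l)$. Then $\mathcal L(\sum_ig_iF_i)\ge0$, whereas

$$\mathcal L(z^lF_0)=\lambda^\alpha\varphi(\lambda^l)-\varphi(\lambda^{l+1})\le0.$$

Therefore $\mathcal L(\sum_{i\ge1}g_iF_i)\ge0$. This is (12) for the rounded lists, with pair $i$ at scale $\lambda^l$ repeated as many times as the coefficient of $z^l$ in $g_i$. Since $\varphi$ is nondecreasing, undoing the rounding preserves the inequality. ∎

## APPENDIX C: PROOF OF THEOREM 5b

*Step 1: Choice of the pairs.* To each admissible pair of order $n$ with $X\ne0$, associate the lists of nonzero singular values of $gX$ and of $Y$. The hypothesis of the theorem gives i) and ii) of Lemma 11, with $\alpha=1$ and $K=d/g$. We obtain finitely many admissible pairs

$$X_i=\sum_{b=1}^nx_{ib}\,\xi_{ib}\xi_{ib}^H\ne0,\qquad Y_i=\sum_{a=1}^ny_{ia}\,\eta_{ia}\eta_{ia}^H,$$

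written in spectral form. Let $\bar x$ and $\bar y$ be the vectors of all $|x_{ib}|$ and all $|y_{ia}|$. For every convex nondecreasing $\psi$ with $\psi(0)=0$, inequality (12) with $\varphi(s)=\psi(s/g)$ gives

$$g\sum_k\psi(\bar y_k/g)\le d\sum_l\psi(\bar x_l). \tag{14}$$

*Step 2: A transfer matrix.* We claim that $T\bar x=\bar y$ for some entrywise nonnegative $T$ with row sums at most $g$ and column sums at most $d$. It suffices to obtain $T\bar x\ge\bar y$, since rows can be scaled down.

If this is impossible, separation gives a vector $c\ge0$ with $c^\top\bar y>\max_Tc^\top T\bar x$. By linear programming duality, this maximum equals $g\sum_k\alpha_k+d\sum_l\beta_l$ for some $\alpha_k,\beta_l\ge0$ with $\alpha_k+\beta_l\ge c_k\bar x_l$.

Put $\psi(s)=\max\{0,\max_k(c_ks-\alpha_k)\}$. Then $\psi(\bar x_l)\le\beta_l$, and (14) gives

$$c^\top\bar y\le g\sum_k\big(\alpha_k+\psi(\bar y_k/g)\big)\le g\sum_k\alpha_k+d\sum_l\beta_l .$$

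This is a contradiction, which proves the claim.

*Step 3: The network.* The users are the triples $(i,\epsilon,s)$ with $\epsilon=\pm1$ and $s\in\mathbb Z_{n^2+1}$. User $(i,\epsilon,s)$ is assigned the pair $(\epsilon X_i,\epsilon Y_i)$.

Fix a bijection $\iota:\{1,\dots,n\}^2\to\{1,\dots,n^2\}$, and let $\operatorname{sgn}0=1$. For each triple $(a,j,b)$, give receiver $(i,\epsilon,s)$ the cross channel $\sqrt{T_{ia,jb}}\,\eta_{ia}\xi_{jb}^H$ from the transmitter

$$\big(j,\ -\epsilon\operatorname{sgn}(y_{ia})\operatorname{sgn}(x_{jb}),\ s+\iota(a,b)\big).$$

All other cross channels are zero. Distinct triples use distinct transmitters, and none of them is the receiver's own. For this receiver, the left side of (11) equals

$$-\epsilon\sum_a\operatorname{sgn}(y_{ia})\Big(\sum_{j,b}T_{ia,jb}|x_{jb}|\Big)\eta_{ia}\eta_{ia}^H=-\epsilon Y_i .$$

So Lemma 10 gives a game with two equilibria.

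At each receiver, the eigenvalues of $\sum_rA_{rq}A_{rq}^H$ are row sums of $T$. A transmitter with first index $j$ serves exactly one receiver for each $(i,a,b)$, so the eigenvalues of $\sum_qA_{rq}^HA_{rq}$ are column sums of $T$. With unit weights, we conclude that $\gamma\le g$ and $\delta\le d$. ∎

## APPENDIX D: PROOF OF THEOREM 9

Let $p_0=\pi/(\mathrm eg)$ and $K=\lfloor2\mathrm e^{p_0}\rfloor+1\le3\mathrm e^{p_0}$. For $p\ge2$ we have $\frac12\cot\frac\pi{2p}\ge\frac p\pi\cos\frac\pi{2p}$ and $\cos^p\frac\pi{2p}\ge\frac12$. Moreover, $\min_{p>0}(gp/\pi)^p=\mathrm e^{-p_0}$. Hence

$$K\Big(\frac g2\cot\frac\pi{2p}\Big)^p>1,\qquad p\ge2. \tag{15}$$

Let $\mathcal A$ consist of the lists of nonzero singular values of $g(Z^+-Z'^+)$ and of $Z-Z'$. Here $Z,Z'$ range over Hermitian matrices of any order with $Z^+\ne Z'^+$.

We check the hypotheses of Lemma 11 with $\alpha=0$. Lemma 1d and (15) give ii), and they give i) for $p\ge2$. For $0\le p\le2$, use the scalars $Z=1$ and $Z'=0$. This works because $Kg^p\ge Kg^2>1$, by (15) at $p=2$.

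Let $(Z_0,Z_0')$ be the direct sum of the scaled pairs supplied by the lemma. Put $Z=Z_0\oplus Z_0'$ and $Z'=Z_0'\oplus Z_0$. Then $Z^+$ and $Z'^+$ have the same trace $P>0$, so $[Z]_P=Z^+$ and $[Z']_P=Z'^+$. Thus $X=Z^+-Z'^+\ne0$ and $Y=Z-Z'$ form an admissible pair.

The nonzero eigenvalues of $X$ and $Y$ have the form $\pm x_j$ and $\pm y_j$, with $x_j$ and $y_j$ positive and nonincreasing in $j$. Let $\xi_j^\pm$ and $\eta_j^\pm$ be corresponding orthonormal eigenvectors. Apply (12) to the indicator function of $[y_j,\infty)$. This gives

$$y_j\le g\,x_{j'},\qquad\text{where }j'=\lceil j/K\rceil .$$

For $l=1,\dots,K$, define

$$A_l=\sum_{j\equiv l\ (\mathrm{mod}\ K)}\sqrt{y_j/x_{j'}}\,\Big(\eta_j^-(\xi_{j'}^+)^H+\eta_j^+(\xi_{j'}^-)^H\Big).$$

Within each sum the indices $j'$ are distinct. Therefore $\sum_lA_lXA_l^H=-Y$ and $\sum_lA_lA_l^H\preceq gI$.

Take $\Omega=\mathbb Z_{K+1}$, assign $(X,Y)$ to every user, and set $A_{q+l,q}=A_l$. Lemma 10 gives a game with two equilibria. It has $\gamma\le g$, and $\sigma\le Kg$ by (4). ∎

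## REFERENCES

[1] G. Scutari, D. P. Palomar, and S. Barbarossa, "The MIMO iterative waterfilling algorithm," *IEEE Trans. Signal Process.*, 2009. arXiv:0812.2324.

[2] W. Yu, G. Ginis, and J. M. Cioffi, "Distributed multiuser power control for digital subscriber lines," *IEEE J. Sel. Areas Commun.*, 2002.

[3] Z.-Q. Luo and J.-S. Pang, "Analysis of iterative waterfilling algorithm for multiuser power control in digital subscriber lines," *EURASIP J. Appl. Signal Process.*, 2006.

[4] G. Scutari, D. P. Palomar, and S. Barbarossa, "Asynchronous iterative waterfilling for Gaussian frequency-selective interference channels," *IEEE Trans. Inf. Theory*, 2008.

[5] G. Scutari, D. P. Palomar, and S. Barbarossa, "Competitive design of multiuser MIMO systems based on game theory: A unified view," *IEEE J. Sel. Areas Commun.*, 2008.

[6] G. Scutari, F. Facchinei, J.-S. Pang, and D. P. Palomar, "Real and complex monotone communication games," *IEEE Trans. Inf. Theory*, 2014.

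[7] P. Siyari and H. Aghaeinia, "Distributed power control in multiuser MIMO networks with optimal linear precoding," arXiv:1411.6147, 2014.

[8] D. P. Bertsekas and J. N. Tsitsiklis, *Parallel and Distributed Computation: Numerical Methods*. Prentice-Hall, 1989.

[9] D. Chazan and W. Miranker, "Chaotic relaxation," *Linear Algebra Appl.*, 1969.

[10] E. B. Davies, "Lipschitz continuity of functions of operators in the Schatten classes," *J. London Math. Soc.*, 1988.

[11] R. Mathias, "The Hadamard operator norm of a circulant and applications," *SIAM J. Matrix Anal. Appl.*, 1993.

[12] R. Bhatia, *Matrix Analysis*. Springer, 1997.

[13] T. J. Rivlin, *Chebyshev Polynomials*, 2nd ed. Wiley, 1990.

[14] Z. Long, "Sharp noncommutative Hilbert and Riesz inequalities: classification and spectral corrections," arXiv:2610.10158, 2026.

[15] O. Heinävaara, "Tracial joint spectral measures," *Invent. Math.*, 2025. arXiv:2310.03227.

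[16] S. K. Pichorides, "On the best values of the constants in the theorems of M. Riesz, Zygmund and Kolmogorov," *Studia Math.*, 1972.

[17] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications*. Univ. of California Press, 1958.

[18] G. Aubrun and I. Nechita, "Catalytic majorization and $\ell_p$ norms," *Commun. Math. Phys.*, 2008.

[19] M. Einsiedler, R. Mouat, and S. Tuncel, "When does a submodule of $(\mathbb R[x_1,\dots,x_k])^n$ contain a positive element?" *Monatsh. Math.*, 2003.

[20] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities*, 2nd ed. Cambridge Univ. Press, 1952.
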